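\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\DTV}[2]{d_{\mathrm{TV}}\left({#1},{#2}\right)}
\newcommand{\Sample}{\textnormal{\textsf{Sample}}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\mmax}{\mu_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Perfect sampling from spatial mixing, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perfect sampling, spin system, spatial mixing, rejection sampling}

\begin{document}

\begin{abstract}
Feng, Guo and Yin proved that a spin system can be sampled perfectly in expected linear time when its correlations decay faster than its neighborhoods grow. We give a short proof of their theorem. The algorithm is a rejection sampler whose acceptance test occasionally calls the same algorithm with one more vertex pinned. Its correctness and its running time both follow by induction on the number of free vertices.
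\end{abstract}

\maketitle

\section{Introduction}

A spin system on a graph $G=(V,E)$ weighs each assignment of spins $V\to[q]$ by a product of vertex and edge factors. Normalizing these weights gives the \emph{Gibbs distribution} $\mu$. A \emph{perfect sampler} is a randomized algorithm whose output has law exactly $\mu$. Feng, Guo and Yin~\cite{FGY} showed that decay of correlations is enough to obtain a fast one.

\begin{theorem}[\cite{FGY}, informal]
On graphs of bounded degree, strong spatial mixing that outpaces the growth of spheres yields a perfect sampler with expected running time $O(|V|)$.
\end{theorem}

The formal versions are Theorems~\ref{thm-growth} and~\ref{thm-general}. We prove both, under their original hypotheses and with their original time bounds. Our contribution is the algorithm and its analysis, which needs only Bayes' rule, a geometric series and finite induction. No result from the literature is used.

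\subsection{Algorithm overview}
By the chain rule, it is enough to draw the spin of one vertex $v$ from its marginal $\mu_v$, given the spins pinned so far. Let $S$ be the unpinned part of a sphere of constant radius around $v$. For each configuration $\tau$ on $S$, the marginal $\nu_\tau$ of $v$ given $\tau$ can be computed locally. One would like to draw $\tau$ first and then draw from $\nu_\tau$. This is circular, because drawing $\tau$ is a sampling problem in the very same system.

We break the circle by pinning $v$ to an auxiliary spin $c$ before drawing $\tau$. The system now has fewer free vertices, so by induction we can sample from it. Pinning $v$ multiplies the probability of $\tau$ by $\nu_\tau(c)/\mu_v(c)$, and therefore
\[
  \mathbb{E}\left[\frac{\nu_\tau(a)}{\nu_\tau(c)}\right]=\frac{\mu_v(a)}{\mu_v(c)}\qquad\text{for every spin } a.
\]
So we have an unbiased estimate of $\mu_v(a)$ up to a factor that does not depend on $a$, which is all that rejection sampling requires. The resulting sampler is exact but slow. Spatial mixing makes it fast: the acceptance test nearly always passes for \emph{every} $\tau$, and then $\tau$ need not be drawn.

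\subsection{Related work and open problems}
The algorithm of~\cite{FGY} repairs a complete configuration step by step. Its analysis has three parts: a conditional Gibbs invariant, an optional stopping argument, and a conversion of additive spatial mixing into multiplicative spatial mixing. We need none of them. We do reuse two ideas from that paper. The factor $\mmin(c)/\nu_\tau(c)$ in our acceptance test is their \emph{Bayes filter}, and our Observation~\ref{obs}(1) also appears there.

The simplest earlier proof of Theorem~\ref{thm-growth} that we know, and the closest to ours, is that of Anand and Jerrum~\cite{AJ}. From them we take the plan of sampling one vertex at a time, bounding its marginal over all configurations on a sphere, and recursing on the sphere only when the bounds are inconclusive. They leave $v$ free during the recursion. As they point out, their recursion is then not well founded, and their algorithm need not halt even on a finite graph. Their proof accordingly has three stages. It dominates the recursion tree by a subcritical branching process, proves the correctness of a second, depth-bounded algorithm that has an oracle for the true marginals, and transfers correctness to the real algorithm as the depth grows. Pinning $v$ removes the branching process, the second algorithm and the limit. Rejection also replaces their subdivision of the ``zone of indecision'' by a single comparison. Our algorithm halts and is exact on every permissive system, whether or not spatial mixing holds.

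Deciding a rejection test by recursively sampling part of a smaller instance is the principle of Huber's partially recursive acceptance rejection~\cite{Huber}, which runs in linear time for sufficiently weak interactions. Skipping an expensive test by means of a cheap lower bound is Marsaglia's squeeze~\cite{Marsaglia}. Rejection sampling also appears in the local sampler of Liu, Wang and Yin~\cite{LWY} for soft constraints. Other routes to perfect sampling from mixing properties include coupling from the past~\cite{PW,Spinka} and the reduction of~\cite{GLMP}, which starts from a spectral gap and typically gives quadratic time for spin systems.

The earlier algorithms have features, beyond the two theorems, that we do not claim. The sampler of~\cite{FGY} is interruptible and supports dynamic updates. The sampler of~\cite{AJ} works on infinite graphs. It would be interesting to know whether strong spatial mixing alone gives constant-time perfect sampling of a single spin on all graphs of bounded degree; see~\cite{CCLZ}.

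\section{The results}

\subsection{Model and definitions}
Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$ (put $\Delta=1$ if there are no edges). Write $S_\ell(v)$ for the set of vertices at distance exactly $\ell$ from $v$. A \emph{$q$-state spin system} on $G$, with $q\ge2$, consists of vectors $b_v\in\mathbb{R}_{\ge0}^q$ for $v\in V$ and symmetric matrices $A_{uv}\in\mathbb{R}_{\ge0}^{q\times q}$ for $\{u,v\}\in E$.

A \emph{pinning} is any $\sigma\in[q]^\Lambda$ with $\Lambda\subseteq V$, and the vertices outside $\Lambda$ are \emph{free}. We write $\uplus$ for the union of pinnings of disjoint sets, and $(v\mapsto a)$ for the pinning of $v$ to $a$. For $\xi\in[q]^{V\setminus\Lambda}$ and $x=\sigma\uplus\xi$, set
\[
  w^\sigma(\xi)\triangleq\prod_{v\in V\setminus\Lambda}b_v(x_v)\prod_{\{u,v\}\in E,\ \{u,v\}\not\subseteq\Lambda}A_{uv}(x_u,x_v),
  \qquad Z^\sigma\triangleq\sum_\xi w^\sigma(\xi).
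\]

\begin{definition}[permissive]
The system is \emph{permissive} if $Z^\sigma>0$ for all pinnings $\sigma$.
\end{definition}

For a permissive system let $\mu^\sigma\triangleq w^\sigma/Z^\sigma$, and let $\mu^\sigma_W$ be its marginal on a set $W$ of free vertices. The empty pinning gives the Gibbs distribution $\mu$. For disjoint sets $W,W'$ of free vertices we have the \emph{chain rule}
\begin{equation}\label{eq-chain}
  \mu^\sigma_{W\cup W'}(\eta\uplus\eta')=\mu^\sigma_W(\eta)\,\mu^{\sigma\uplus\eta}_{W'}(\eta')
  \qquad\text{for all }\eta\in[q]^W,\ \eta'\in[q]^{W'},
\end{equation}
because $w^\sigma(\eta\uplus\xi)$ is $w^{\sigma\uplus\eta}(\xi)$ times a factor independent of $\xi$.

Two pinnings $\sigma,\sigma'\in[q]^\Lambda$ are \emph{$\ell$-separated at} a free vertex $v$ if the nearest vertex on which they differ is at distance exactly $\ell$ from $v$.

\begin{definition}[strong spatial mixing]
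A class of permissive systems has \emph{strong spatial mixing with exponential decay} if there are $\alpha,\beta>0$ such that, in each of its systems and for each $\ell$, all pinnings $\sigma,\sigma'$ that are $\ell$-separated at $v$ satisfy $\DTV{\mu_v^\sigma}{\mu_v^{\sigma'}}\le\alpha e^{-\beta\ell}$.
\end{definition}

\begin{definition}[sub-exponential neighborhood growth]
A class of graphs has \emph{sub-exponential neighborhood growth} if one function $s(\ell)=\exp(o(\ell))$ bounds $|S_\ell(v)|$ for all its graphs, all $v$ and all $\ell$.
\end{definition}

Graphs are given by adjacency lists. As is implicit in~\cite{FGY,AJ}, an arithmetic operation or a uniform draw from $[0,1]$ takes unit time.

\subsection{Main results}
These are the two main theorems of~\cite{FGY}.

\begin{theorem}[bounded-growth graphs]\label{thm-growth}
Fix $q\ge2$. Suppose that a class of permissive $q$-state spin systems has strong spatial mixing with exponential decay, and that its graphs have sub-exponential neighborhood growth. Then the class has a perfect sampler with expected running time $O(n)$.
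\end{theorem}

For $v\notin\Lambda$, let $\gamma(v,\Lambda)$ be the least positive value of $\mu_v^\sigma(a)$ over $\sigma\in[q]^\Lambda$ and $a\in[q]$.

\begin{condition}\label{cond-general}
For all $\Lambda\subseteq V$ and $v\notin\Lambda$, and all $\sigma,\sigma'\in[q]^\Lambda$ that are $\ell$-separated at $v$,
\[
  \DTV{\mu_v^\sigma}{\mu_v^{\sigma'}}\le\frac{\gamma(v,\Lambda)}{5|S_\ell(v)|}.
\]
\end{condition}

\begin{theorem}[general graphs]\label{thm-general}
A class of permissive spin systems that satisfy Condition~\ref{cond-general} for an integer $\ell=\ell(q)\ge2$ has a perfect sampler with expected running time $n\cdot q^{O(\Delta^\ell)}$.
\end{theorem}

\section{The algorithm}

Fix a permissive system and a radius $\ell\ge2$. Given a pinning $\sigma\in[q]^\Lambda$ and a free vertex $v$, let $S\triangleq S_\ell(v)\setminus\Lambda$, and define
\[
  \nu_\tau\triangleq\mu_v^{\sigma\uplus\tau}\quad(\tau\in[q]^S),\qquad
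  \mmin(a)\triangleq\min_\tau\nu_\tau(a),\qquad
  \mmax(a)\triangleq\max_\tau\nu_\tau(a).
\]
If $S=\emptyset$, there is exactly one $\tau$, the empty one.

\begin{observation}\label{obs}
\textup{(1)} If $\mmax(a)>0$, then $\mmin(a)>0$. \textup{(2)} All the numbers $\nu_\tau(a)$ can be computed in time $q^{O(\Delta^\ell)}$.
\end{observation}

\begin{proof}
(1) Since $\ell\ge2$, no neighbor of $v$ is in $S$. Hence $\nu_\tau(a)$ is $b_v(a)\prod_{u\in\Lambda\cap S_1(v)}A_{uv}(\sigma_u,a)$, which does not involve $\tau$, times the positive number $Z^{\sigma\uplus\tau\uplus(v\mapsto a)}/Z^{\sigma\uplus\tau}$.

(2) The pinning $\sigma\uplus\tau$ covers $S_\ell(v)$. So $w^{\sigma\uplus\tau}$ is the product of a function of the spins inside this sphere and a function of those outside, and the latter cancels from $\nu_\tau$. It remains to enumerate the configurations of the ball of radius $\ell$, which has at most $2\Delta^\ell$ vertices.
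\end{proof}

Algorithm~\ref{alg} samples the spins of a set $W$ of free vertices. The perfect sampler is $\Sample(\emptyset,V)$.

\begin{algorithm}[ht]
\caption{$\Sample(\sigma,W)$}\label{alg}
\ForEach{$v\in W$}{
  compute $S$, $(\nu_\tau)_{\tau}$, $\mmin$ and $\mmax$ for the pair $(\sigma,v)$\;\label{line-table}
  \Repeat{$a$ is accepted}{
    draw, independently, spins $a$ and $c$ with law proportional to $\mmax$, and a uniform $U\in[0,1]$\;
    \eIf{$U\le\dfrac{\mmin(a)}{\mmax(a)}\cdot\dfrac{\mmin(c)}{\mmax(c)}$}{
      accept $a$\tcp*{shortcut}
    }{
      $\tau\gets\Sample(\sigma\uplus(v\mapsto c),\,S)$\;\label{line-recurse}
      accept $a$ if $U\le\dfrac{\nu_\tau(a)}{\mmax(a)}\cdot\dfrac{\mmin(c)}{\nu_\tau(c)}$\;\label{line-test}
    }
  }
  $\sigma\gets\sigma\uplus(v\mapsto a)$\;
}
\Return{the restriction of $\sigma$ to $W$}\;
\end{algorithm}

We call one pass through a \textbf{repeat} loop a \emph{round}. Nested calls use fresh randomness and do not change the caller's $\sigma$. In particular, $c$ and $\tau$ are discarded at the end of their round. By Observation~\ref{obs}(1), no denominator vanishes.

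\section{Correctness of the sampler}

\begin{theorem}[correctness]\label{thm-correct}
For every pinning $\sigma$ and every set $W$ of free vertices, $\Sample(\sigma,W)$ halts with probability $1$ and its output has law $\mu_W^\sigma$.
\end{theorem}

\begin{proof}
We use induction on the number of free vertices. If there are none, there is nothing to prove. Every call in Line~\ref{line-recurse} has fewer free vertices than its caller, so the induction hypothesis applies to it. By~\eqref{eq-chain}, it suffices to show that the \textbf{repeat} loop for a pair $(\sigma,v)$ halts almost surely with $a\sim\mu_v^\sigma$.

For every $\tau$, the threshold in Line~\ref{line-test} lies between the threshold of the shortcut and $1$. So the shortcut never changes the outcome of a round, and we may pretend that $\tau\sim\mu_S^{\sigma\uplus(v\mapsto c)}$ is always drawn. Applying~\eqref{eq-chain} in both orders gives Bayes' rule,
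\[
  \mu_S^{\sigma\uplus(v\mapsto c)}(\tau)=\frac{\mu_S^\sigma(\tau)\,\nu_\tau(c)}{\mu_v^\sigma(c)},
  \qquad\text{where}\quad \mu_v^\sigma(c)=\sum_\tau\mu_S^\sigma(\tau)\,\nu_\tau(c)\ge\mmin(c)>0.
\]
Therefore
\[
  \Pr[\text{accept}\mid a,c]
  =\sum_\tau\frac{\mu_S^\sigma(\tau)\,\nu_\tau(c)}{\mu_v^\sigma(c)}\cdot\frac{\nu_\tau(a)}{\mmax(a)}\cdot\frac{\mmin(c)}{\nu_\tau(c)}
  =\frac{\mu_v^\sigma(a)}{\mmax(a)}\cdot\frac{\mmin(c)}{\mu_v^\sigma(c)}.
\]
The spin $a$ is proposed with probability proportional to $\mmax(a)$, independently of $c$. So a round proposes and accepts $a$ with probability $C\mu_v^\sigma(a)$, where $C>0$ does not depend on $a$. (If $\mmax(a)=0$, both quantities are $0$.) The rounds are independent and identically distributed. Hence one of them accepts almost surely, and the accepted spin has law $\mu_v^\sigma$.
\end{proof}

\section{Efficiency under spatial mixing}

The cost of the loop for a pair $(\sigma,v)$ is governed by the ratio
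\[
  \rho\triangleq\frac{\sum_a\mmin(a)}{\sum_a\mmax(a)}\in(0,1].
\]

\begin{condition}\label{cond-main}
For every pinning $\sigma$ and every free vertex $v$, we have $(1-\rho)\,|S|\le1/5$.
\end{condition}

\begin{theorem}[efficiency]\label{thm-time}
Under Condition~\ref{cond-main}, $\Sample(\sigma,W)$ performs at most $5|W|$ rounds in expectation, counting those of all nested calls. Consequently $\Sample(\emptyset,V)$ has expected running time $n\cdot q^{O(\Delta^\ell)}$.
\end{theorem}

\begin{proof}
We use the same induction. It suffices to show that the loop for a pair $(\sigma,v)$ accounts for at most $5$ rounds in expectation. Note that $\rho\ge4/5$: this follows from the condition if $S\ne\emptyset$, and $\rho=1$ otherwise.

The ratios $\mmin(a)/\mmax(a)$ and $\mmin(c)/\mmax(c)$ are independent, and each has mean $\rho$. So a round takes the shortcut with probability $\rho^2$, and the $i$-th round of the loop is reached with probability at most $(1-\rho^2)^{i-1}$. Given that it is reached, the induction hypothesis bounds its expected contribution, nested rounds included, by
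\[
  1+(1-\rho^2)\cdot5|S|\le1+10\,(1-\rho)\,|S|\le3.
\]
Summing over $i$ gives at most $3/\rho^2\le75/16<5$, as required.

For the running time, store the pinning in one global array, and let each round erase its temporary spins on $S\cup\{v\}$ when it ends. Charge Line~\ref{line-table} to the round that follows it. By Observation~\ref{obs}(2), each round then costs $q^{O(\Delta^\ell)}$, apart from its nested rounds.
\end{proof}

\section{Analysis of the mixing conditions}

By Theorems~\ref{thm-correct} and~\ref{thm-time}, it remains to verify Condition~\ref{cond-main}. Fix $\sigma\in[q]^\Lambda$ and $v\notin\Lambda$. We may assume that $S\neq\emptyset$. For distinct $\tau,\tau'\in[q]^S$, the pinnings $\sigma\uplus\tau$ and $\sigma\uplus\tau'$ are $\ell$-separated at $v$. Moreover, for every spin $a$,
\begin{equation}\label{eq-gap}
  \mmax(a)-\mmin(a)\le\max_{\tau\ne\tau'}\DTV{\nu_\tau}{\nu_{\tau'}}.
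\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
Since $s(\ell)=\exp(o(\ell))$, some constant $\ell\ge2$ satisfies $q\alpha e^{-\beta\ell}s(\ell)\le1/5$. Summing~\eqref{eq-gap} over $a$ and using $\sum_a\mmax(a)\ge1$ gives $1-\rho\le q\alpha e^{-\beta\ell}$. As $|S|\le s(\ell)$, Condition~\ref{cond-main} holds. The degrees are at most $s(1)$, so $n\cdot q^{O(\Delta^\ell)}=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
If $\mmax(a)>0$, then $\gamma(v,\Lambda\cup S)\le\mmax(a)$ by the definition of $\gamma$. So~\eqref{eq-gap} and Condition~\ref{cond-general} give
\begin{equation}\label{eq-ratio}
  \mmax(a)-\mmin(a)\le\frac{\mmax(a)}{5|S|},
\end{equation}
and this is trivial if $\mmax(a)=0$. Summing over $a$ yields Condition~\ref{cond-main}.
\end{proof}

\begin{remark}
Feng, Guo and Yin also consider the multiplicative hypothesis that $|\mu_v^\sigma(a)/\mu_v^{\sigma'}(a)-1|\le1/(5|S_\ell(v)|)$ for all spins $a$ and all $\sigma,\sigma'$ that are $\ell$-separated at $v$. It implies~\eqref{eq-ratio} directly, so it too gives expected running time $n\cdot q^{O(\Delta^\ell)}$. Their applications to list colorings and to the monomer-dimer model rest on this hypothesis and on Theorem~\ref{thm-growth}, so Algorithm~\ref{alg} serves for those as well.
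\end{remark}

\end{document}
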